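\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem*{graytheorem}{Theorem}
\newtheorem*{maintheorem}{Theorem 2.1}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}

\title{Abelianization and torsion in odd degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Call a connected H-space Abelian when its multiplication is associative
and commutative up to homotopy. Following Gray~\cite{G2}, an
Abelianization of a space $X$ is a map $i\colon X\to T$ into an Abelian
H-space such that, for every Abelian H-space $Z$, composition with $i$ is a
bijection from the homotopy classes of H-maps $T\to Z$ to $[X,Z]$.

The notion goes back to~\cite{G1}. For $p>3$ the Moore space
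$P^{2n+1}(p^r)$ has an Abelianization, namely the fiber of the degree $p^r$
map on $S^{2n+1}$ (\cite{N}, \cite{G1}). Further examples can be found
in \cite{Gr1} and~\cite{Gr2}. The Anick space $T_{2n-1}(p^r)$ was expected
to do the same for $P^{2n}(p^r)=S^{2n-1}\cup_{p^r}e^{2n}$. Gray disproved
this by finding a general obstruction.

\begin{graytheorem}[{Gray \cite[Theorem 2.3]{G2}}]
Let $X$ be a connected $p$-local space of finite type which has an
Abelianization. Assume that the torsion in $H_*(X)$ has bounded order and
that $p^{\text{th}}$ powers vanish in $\widetilde H^*(X;\Z/p)$. Then every
$H_{2n-1}(X)$ is free.
\end{graytheorem}

The proof in \cite{G2} starts by identifying the homology of $T$ over
$\Z/p$ and over $\mathbb{Q}$ with a symmetric algebra, using Cohen's
calculation of $H_*(\Omega^2S^2X;\Z/p)$~\cite{C}. It compares the torsion
exponents of $X$ and $T$, shows that $p^{\text{th}}$ powers vanish in the
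cohomology of $T$, and then divides into two cases. Torsion of order
greater than $p$ is excluded by a theorem of Browder on higher Bocksteins.
Torsion of order $p$ requires a separate study of the Bockstein spectral
sequence and a comparison with rational homology. I know of no other
proof. The later memoir~\cite{G3} pursues a different part of~\cite{G2},
the restricted universal properties that the Anick spaces do have, and we
will not discuss these.

The purpose of this note is to give a short elementary proof of Gray's
theorem. The proof uses neither the bound on the torsion nor the
condition on $p^{\text{th}}$ powers, so we obtain:

\begin{maintheorem}
If $X$ has an Abelianization, then $H_{2n-1}(X)$ is free for every
$n\geqslant 1$.
\end{maintheorem}

The idea is to apply the universal property to a multiplicative group of
cohomology classes. A summand $\Z/q$ of $H_{2n-1}(X)$ gives a class
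$u\in H^{2n}(X)$ with $qu=0$, and a mod $q$ homology class $x$ on which $u$
takes the value~$1$. We extend $1+u$ to a class $1+c_1+c_2+\cdots$ on $T$
which obeys the Whitney sum formula. Uniqueness of extensions forces
$qc_q=0$, and the sum formula gives $\langle c_q,x^q\rangle=1$. These are
incompatible, because the mod $q$ Bockstein of $x^q$ is zero. There is no
spectral sequence and no division into cases, and the homology of $T$ is
never calculated.

Several ingredients come from earlier work. The multiplicative group is
the usual target of the total Chern class; see Grothendieck~\cite{Gro} and
Segal~\cite{S}. Killing a multiple of a class by showing inductively that
it is primitive is the device of \cite[Proposition~2.2]{G2}. Looking for
higher torsion at the Pontrjagin powers of $x$ is Browder's method, which
Gray follows. Finally, the proof of \cite[Theorem~5.2]{G2} uses classes on
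the Anick space which obey the sum formula; they are pulled back from
$\Omega S^{2n+1}$. What is added here is that the universal property itself
supplies such classes on any Abelianization, and that they suffice for the
whole theorem. The proof below does not rely on any result from these
papers.

Section~\ref{sec1} contains three elementary lemmas, and the theorem is
proved in section~\ref{sec2}. As in~\cite{G2}, spaces are connected,
$p$-local and of finite type; the prime $p=2$ is allowed. We work with
based CW complexes and based maps. Coefficients are in $\Zp$ unless others
are shown. Thus each $H_m(X)$ is a finitely generated $\Zp$-module, and
``free'' means free over $\Zp$.

\section{}\label{sec1}

This section records the standard facts that we need, with their proofs.
Fix $q=p^r$ with $r\geqslant1$, and let $d$ be the boundary operator on the
singular $\Zp$-chains of a space $Y$. A class $x\in H_m(Y;\Z/q)$ is
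represented by a chain $a$ with $da=qb$ for some cycle $b$. Its Bockstein
$\beta x\in H_{m-1}(Y;\Z/q)$ is the class of $b$. If $u\in H^m(Y)$ is
represented by a cocycle $v$, the Kronecker product
$\langle u,x\rangle\in\Z/q$ is $v(a)$ reduced mod~$q$.

\begin{lemma}\label{lem1.1}
\textup{(a)} If $H_{m-1}(Y)$ has a direct summand $\Z/q$, there are classes
$u\in H^m(Y)$ and $x\in H_m(Y;\Z/q)$ with $qu=0$ and $\langle u,x\rangle=1$.

\textup{(b)} If $u\in H^m(Y)$ and $x\in H_m(Y;\Z/q)$ satisfy $qu=0$ and
$\beta x=0$, then $\langle u,x\rangle=0$.
\end{lemma}

\begin{proof}
Suppose that $\Zp$-valued cochains $v,w$ and chains $a,b$ satisfy
\begin{equation}\tag{$*$}
qv=w\circ d,\qquad da=qb.
\end{equation}
Then $qv(a)=w(da)=qw(b)$, and so $v(a)=w(b)$.

(a) Let $b$ be a cycle representing the element $1$ of the summand, and
choose $a$ with $da=qb$. By the universal coefficient theorem, the
projection $H_{m-1}(Y)\to\Z/q$ is induced by a mod $q$ cocycle. Lift this
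to a $\Zp$-valued cochain $w$. Then $w(b)\equiv1\pmod q$, and
$w\circ d=qv$ for some cochain $v$, which is necessarily a cocycle. Take
$u$ and $x$ to be the classes of $v$ and $a$.

(b) Let $v$ and $a$ represent $u$ and $x$. Since $qu=0$, there are $w$ and
$b$ satisfying~$(*)$. Modulo $q$, $w$ is a cocycle, and $b$ is a boundary
because $\beta x=0$. Hence $v(a)=w(b)\equiv0\pmod q$.
\end{proof}

If $T$ is an Abelian H-space with multiplication $\mu$, the Pontrjagin
product $xy=\mu_*(x\times y)$ makes $H_*(T;\Z/q)$ an associative and
graded commutative ring.

\begin{lemma}\label{lem1.2}
If $T$ is an Abelian H-space and $x\in H_{2n}(T;\Z/q)$, then
$\beta(x^q)=0$.
\end{lemma}

\begin{proof}
The formula $d(a\times a')=da\times a'+(-1)^{|a|}a\times da'$, divided by
$q$, shows that $\beta$ is a derivation of the Pontrjagin ring. Since $x$
has even degree it commutes with $\beta x$, so
$\beta(x^q)=qx^{q-1}\beta x=0$.
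\end{proof}

Now fix $n\geqslant1$ and put
\[
U=\prod_{k=1}^{q}K(\Zp,2nk).
\]
An element of $[Y,U]$ is a sequence of classes $a_k\in H^{2nk}(Y)$,
$1\leqslant k\leqslant q$. We write it as a truncated polynomial
\[
1+a_1t+\dots+a_qt^q\in H^{\mathrm{even}}(Y)[t]/(t^{q+1}).
\]

\begin{lemma}\label{lem1.3}
$U$ has an Abelian H-space structure for which the product in $[Y,U]$ is
multiplication of truncated polynomials.
\end{lemma}

\begin{proof}
The ring $H^{\mathrm{even}}(Y)$ is commutative. Multiplication of
truncated polynomials therefore makes $[Y,U]$ a commutative monoid,
naturally in $Y$, with the constant map as unit. Define
$U\times U\to U$ to be the product of the two projections in
$[U\times U,U]$. By naturality this map induces the given product on every
$[Y,U]$. The unit, commutative and associative laws for $Y=U$, $U^2$ and
$U^3$ then say that it is an Abelian H-space structure.
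\end{proof}

\section{}\label{sec2}

We now use the universal property twice: extensions exist when the target
is $U$, and they are unique when the target is $K(\Zp,m)$.

\begin{Theorem}\label{theor2.1}
If $X$ has an Abelianization, then $H_{2n-1}(X)$ is free for every
$n\geqslant 1$.
\end{Theorem}

\begin{proof}
Let $i\colon X\to T$ be an Abelianization, and let $\mu$ be the
multiplication of $T$. Suppose that $H_{2n-1}(X)$ is not free. Being
finitely generated over $\Zp$, it has a summand $\Z/q$ with $q=p^r>1$.
By \ref{lem1.1}(a) there are $u\in H^{2n}(X)$ and $x'\in H_{2n}(X;\Z/q)$
with $qu=0$ and $\langle u,x'\rangle=1$. Put $x=i_*x'$.

By \ref{lem1.3} and the universal property, the map $1+ut\colon X\to U$
extends to an H-map
\[
c=1+c_1t+\dots+c_qt^q\colon T\to U,\qquad c_k\in H^{2nk}(T).
\]
That $c$ is an extension means that $i^*c_1=u$ and $i^*c_k=0$ for $k>1$.
That it is an H-map means that $c\mu$ is the product of $c\pi_1$ and
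$c\pi_2$ in $[T\times T,U]$, where $\pi_1,\pi_2$ are the projections. With
$c_0=1$, this reads
\begin{equation}\label{eq2.2}
\mu^*c_k=\sum_{j=0}^{k}c_j\times c_{k-j}
\qquad(1\leqslant k\leqslant q).
\end{equation}

We show by induction that $qc_k=0$ for $1\leqslant k\leqslant q$. If
$qc_j=0$ for $0<j<k$, then \eqref{eq2.2} gives
\[
\mu^*(qc_k)=qc_k\times1+1\times qc_k .
\]
Thus $qc_k\colon T\to K(\Zp,2nk)$ is an H-map. Its restriction to $X$ is
trivial, since $i^*c_k$ is $u$ or $0$ and $qu=0$. The constant map is an
H-map with the same restriction, so $qc_k=0$ by uniqueness.

In particular $qc_q=0$. Also $\beta(x^q)=0$ by \ref{lem1.2}, so
\ref{lem1.1}(b) gives
\[
\langle c_q,x^q\rangle=0.
\]
On the other hand $\langle c_1,x\rangle=\langle u,x'\rangle=1$. When
\eqref{eq2.2} is evaluated on $x\times x^{k-1}$, only the term $j=1$
contributes, for reasons of degree. Hence
\[
\langle c_k,x^k\rangle
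=\langle\mu^*c_k,x\times x^{k-1}\rangle
=\langle c_1,x\rangle\langle c_{k-1},x^{k-1}\rangle
\qquad(2\leqslant k\leqslant q).
\]
It follows that $\langle c_q,x^q\rangle=1$ in $\Z/q$, a contradiction.
\end{proof}

Since $H_{2n-1}(P^{2n}(p^r))=\Z/p^r$, we recover the application made
in~\cite{G2}.

\begin{corollary}[Gray]\label{cor2.3}
The Moore space $P^{2n}(p^r)$ has no Abelianization. In particular, no
H-space structure on the Anick space $T_{2n-1}(p^r)$ makes it one.
\end{corollary}

Note: Theorem~\ref{theor2.1} also excludes spaces such as $K(\Z/p,1)$,
which has nonzero $p^{\text{th}}$ powers and so lies outside the hypotheses
of \cite[Theorem~2.3]{G2}. The conclusion cannot be extended to even
degrees, since $P^{2n+1}(p^r)$ has an Abelianization for $p>3$.

\end{document}
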